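\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title[The Short Wave equation on the half-line]{The Short Wave equation on the half-line: global well-posedness and the global relation}
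\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Short Wave equation on the half-line $x\ge0$ is globally well posed when $u_{xx}(0,t)$ is prescribed exactly at those times at which the unknown trace $u(0,t)$ is positive. The initial and boundary data may be arbitrarily large, provided that $u_{xx}\le1$ for both, and nothing is assumed about the sign of $u(0,t)$ or about its zeros. For the initial data the threshold $1$ is sharp.

In the regime $u(0,t)\ge0$, we show that the global relation is necessary and sufficient for existence. This removes the hypothesis of Riemann--Hilbert solvability from the existence theorem of Karpenko, Shepelsky and Tylevna. We also show that their Riemann--Hilbert problems for outflow and for strict inflow have no poles and are solvable without any smallness assumption.
\end{abstract}

\maketitle

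\section{Introduction}

The Short Wave (SW) equation
\begin{equation}\label{SW}
u_{txx}-2u_x+2u_xu_{xx}+uu_{xxx}=0,
\end{equation}
also known as the dispersive Hunter--Saxton equation, is an integrable high-frequency limit of the Camassa--Holm (CH) equation \cite{DP,BSZ}. It occurs in the theory of short capillary--gravity waves \cite{FMN}. In terms of $w=1-u_{xx}$, it is the transport equation $w_t+uw_x=-2u_xw$, and it is the compatibility condition of
\begin{equation}\label{Lax}
\psi_{xx}=-k^2w\psi,\qquad
\psi_t=-\Big(\frac1{2k^2}+u\Big)\psi_x+\frac12u_x\psi .
\end{equation}
A Riemann--Hilbert (RH) approach to the Cauchy problem was developed in \cite{BSZ}. Global strong solutions with $w>0$ were obtained on the circle by Ye and Yin \cite{YY} and, very recently, on the line by Dong and Li \cite{DL}.

On the half-line, the solution itself decides whether characteristics enter or leave the domain, through the sign of $u(0,t)$. Karpenko, Shepelsky and Tylevna \cite{KST} studied this initial-boundary value (IBV) problem by the unified transform method \cite{F02,FIS,BS08}. Assuming that a solution exists and that $u(0,t)$ keeps its sign, they represent it by an RH problem, and for $u(0,t)\le0$ they deduce uniqueness. Their existence result \cite[Theorem 7.13]{KST} concerns $u(0,t)\ge0$ and is conditional in two ways. The three traces
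\[
u(0,t)=v_0(t),\qquad u_x(0,t)=v_1(t),\qquad u_{xx}(0,t)=v_2(t)
\]
have to satisfy a global relation, and the RH problem is assumed to have a sufficiently regular solution. Solvability is obtained there for small data and, in the outflow case, when $u_0''(0)=0$. Poles are not excluded.

Inflow--outflow problems for the CH equation on an interval were treated by Perrollaz \cite{P}, who proved local existence and weak--strong uniqueness, and by Noisette \cite{N}, who proved uniqueness for bounded momentum. In those works the boundary velocity is given. In \cite{N} it has finitely many zeros, and the stability estimate holds between its changes of sign.

Here we consider \eqref{SW} for $x\ge0$, $t\ge0$ with the conditions
\begin{equation}\label{IBV}
u(x,0)=u_0(x),\qquad\qquad u_{xx}(0,t)=v_2(t)\quad\text{whenever }u(0,t)>0 .
\end{equation}
Thus there is one boundary datum, and the set of times at which it is used is unknown. We prove three results.

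First, for all $u_0\in H^2\cap W^{2,\infty}$ and $v_2\in L^\infty_{\mathrm{loc}}$ with $u_0''\le1$ and $v_2\le1$, problem \eqref{SW}, \eqref{IBV} has a unique global solution, which depends continuously on the data (Theorem \ref{thm:main}). No sign condition on $u(0,t)$, corner condition or spectral hypothesis is needed. If $v_2$ is bounded, then $u$ and $u_x$ are bounded uniformly in time. The condition $u_0''\le1$ cannot be relaxed (Proposition \ref{prop:sharp}).

Second, for $v_0\ge0$ the global relation is necessary and sufficient for the existence of a solution with the given traces, and it is enough to verify a weaker form of it on one ray (Theorem \ref{thm:GR}). So the solvability hypothesis of \cite[Theorem 7.13]{KST} is not needed for existence and uniqueness in our class, and the global relation determines $v_0$ and $v_1$ from $u_0$ and $v_2$.

Third, the RH problems of \cite{KST} have no poles and are uniquely solvable for data of any size: always in the outflow case, and under the global relation when $v_0>0$ (Theorem \ref{thm:RH}). We also identify the corner condition under which the solution has the higher regularity considered in \cite{KST} (Proposition \ref{prop:reg}).

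Several tools come from earlier work. Our Lagrangian equations are a form of the known reduction to the sinh--Gordon equation \cite{DP}. The three conserved densities of Section \ref{sec:2}, and the use of the cubic one to bound $u$, appear for the line in \cite{DL}. The Phragm\'en--Lindel\"of argument of Section \ref{sec:4} is modelled on proofs of the local Borg--Marchenko theorem \cite{GS,Ben}; see \cite{Sa} for Weyl functions in IBV problems. The gauge used there is of the kind familiar for generalized strings \cite{EK}.

Section \ref{sec:2} shows that a suitable characteristic stays at a bounded positive distance from the boundary, and controls the layer between them by a maximum principle that tolerates arbitrary changes of sign. Section \ref{sec:3} proves well-posedness. Section \ref{sec:4} deals with the global relation, and Section \ref{sec:5} with the RH problems.

\begin{notations*}
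Function spaces in $x$ are taken over $(0,\infty)$ unless indicated otherwise, and $\cX=H^2\cap W^{2,\infty}$. We write
\[
q=u_x,\quad w=1-u_{xx},\quad w_0=1-u_0'',\quad g=1-v_2,\quad p(t)=u(0,t),\quad h(t)=u_x(0,t).
\]
As in \cite{KST}, $f\in H^{2,1}$ means that $(1+x)^2\partial_x^jf\in L^2$ for $j=0,1,2$. Further, $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\diag(1,-1)$, $e_1,e_2$ is the standard basis of $\mathbb C^2$, $\mathbb C^\pm=\{\pm\Im k>0\}$, and $f^*(k)=\overline{f(\bar k)}$.
\end{notations*}

\section{Characteristics and A Priori Estimates}\label{sec:2}

\subsection{Solutions and the boundary condition}

By a \emph{solution on $[0,T]$} we mean a real function $u\in C([0,\infty)\times[0,T])$ with $\sup_t\|u(\cdot,t)\|_{\cX}<\infty$ that satisfies, in the sense of distributions,
\begin{equation}\label{q}
q_t+uq_x=2u-\tfrac12q^2,\qquad\text{that is,}\qquad q_t+\tfrac12q^2=u(1+w).
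\end{equation}
This is \eqref{SW} integrated once in $x$; the constant of integration vanishes because of the decay at infinity. By \eqref{q}, $q$ is Lipschitz in $(x,t)$, so $h$ is Lipschitz.

Letting $x\to0$ in \eqref{q}, we see that $u(1+w)(x,\cdot)$ tends weakly-$*$ to $h'+\frac12h^2$. Hence
\begin{equation}\label{flux}
|h'+\tfrac12h^2|\le C|p|\quad\text{a.e.},
\end{equation}
and $u_{xx}$ has a weak trace on the open set $\{p\ne0\}$. We understand the boundary condition in \eqref{IBV} in terms of this trace. It then reads
\begin{equation}\label{BC}
h'+\tfrac12h^2=p(1+g)\quad\text{a.e. on }\{p>0\}.
\end{equation}

The following observation will replace any information on the zeros of $p$. Let $(p,h,g)$ and $(\tilde p,\tilde h,\tilde g)$ be two bounded triples that satisfy \eqref{flux} and \eqref{BC}. Then
\begin{equation}\label{switch}
|h'-\tilde h'|\le C\big(|p-\tilde p|+|h-\tilde h|+|g-\tilde g|\big)\quad\text{a.e. on }\{p\ge0\}.
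\end{equation}
Indeed, if $p>0$ and $\tilde p>0$, this follows from \eqref{BC}. Otherwise $p\tilde p\le0$, so that $|p|+|\tilde p|=|p-\tilde p|$, and it follows from \eqref{flux}.

\subsection{Lagrangian variables}

Let $X(\xi,t)$ solve $X_t=u(X,t)$, $X(\xi,0)=\xi$. Put
\[
U=u(X,t),\qquad Q=q(X,t),\qquad s=\int_0^tQ\,\dd t',\qquad J=X_\xi=\eul^{s},
\]
and, whenever the integrals make sense,
\[
\mathcal E(\xi,t)=\int_X^\infty q^2\,\dd x,\qquad
\mathcal H(\xi,t)=\int_X^\infty(\sqrt w-1)^2\,\dd x,\qquad
\mathcal K(\xi,t)=\int_X^\infty(2u^2+uq^2)\,\dd x .
\]

\begin{proposition}\label{prop:lag}
Let $u$ be a solution on $[0,T]$, and let the characteristic $X(\xi_0,\cdot)$ stay in $x\ge0$ on $[0,T]$. For $\xi\ge\xi_0$ we have
\begin{equation}\label{lag}
Q_t=2U-\tfrac12Q^2,\qquad Q_\xi=J-\frac{w_0}J,\qquad w(X,t)=\frac{w_0}{J^2},
\end{equation}
the last two for a.e.\ $\xi$, and
\begin{equation}\label{drift}
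X(\xi,t)-\xi=\frac{Q(\xi,t)-Q(\xi,0)}2+\frac14\int_0^tQ^2\,\dd t'.
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $\mathcal E_t=-2U^2$;
\item if $w_0\ge0$, then $\mathcal H_t=-\frac12Q^2$;
\item if $u$ vanishes for all large $x$, uniformly in $t$, then $\mathcal K_t\le-2U^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $(\xi,t)\mapsto(X,t)$ is bi-Lipschitz. So \eqref{q} gives the first equation in \eqref{lag} almost everywhere, and then everywhere by continuity. Since $X_t=U=\frac12Q_t+\frac14Q^2$, we get \eqref{drift}. Differentiating in $\xi$ gives $Q_{\xi t}=2QJ-QQ_\xi$, and therefore $(J(J-Q_\xi))_t=0$. As $Q_\xi=J(1-w(X,t))$, the rest of \eqref{lag} follows.

Next, $\dd x=J\,\dd\xi$, $(\sqrt w-1)^2J=J-2\sqrt{w_0}+w_0/J$, and
\[
(Q^2J)_t=2(U^2)_\xi,\qquad (J+w_0/J)_t=\tfrac12(Q^2)_\xi .
\]
Since $U$ and $Q$ are bounded and tend to $0$ as $\xi\to\infty$, this gives (i) and (ii). For (iii), let $P=\int_\xi^\infty(2U+\frac12Q^2)J\,\dd\xi'$. From $U_\xi=QJ$ and $(QJ)_t=-P_\xi$ we get $U_t=-P$. Then $((2U^2+UQ^2)J)_t=(P^2+2U^3)_\xi$, so that $\mathcal K_t=-P^2-2U^3$.
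\end{proof}

\begin{corollary}\label{cor:weight}
Let $u$ be a solution on $[0,T]$ with $w_0\ge0$ and $(1+x)^ju_0''\in L^2$, where $j=1$ or $j=2$. Then $\sup_{t\le T}\|(1+x)^ju_{xx}(\cdot,t)\|_{L^2}<\infty$.
\end{corollary}

\begin{proof}
For $\xi>T\sup|u|$ we have $0<X(\xi,t)<2\xi$. Since $w$ is bounded, (ii) yields $\int_{2\xi}^\infty u_{xx}^2\,\dd x\le C\int_\xi^\infty(u_0'')^2\,\dd x$. Multiply by $\xi^{2j-1}$ and integrate.
\end{proof}

\subsection{A maximum principle}

\begin{proposition}\label{prop:max}
Let $u$ be a solution on $[0,T]$, let $F$ be bounded and Lipschitz on $[0,\infty)\times[0,T]$, and let $\phi\in L^\infty(0,T)$. Assume that
\[
F_t+uF_x\le\phi(t)\ \text{ a.e.},\qquad\qquad \frac{\dd}{\dd t}F(0,t)\le\phi(t)\ \text{ a.e. on }\{p\ge0\}.
\]
Then $\sup_xF(x,t)\le\sup_xF(x,0)+\int_0^t\phi\,\dd t'$.
\end{proposition}

\begin{proof}
Subtracting $\int_0^t\phi$, we may take $\phi=0$. In Lagrangian coordinates, $F$ is nonincreasing along almost every arc of a characteristic in $x>0$. By continuity this holds along every such arc, including its endpoints. Set
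\[
B(t)=\max\Big\{\sup_xF(x,0),\ \max_{t'\le t}F(0,t')\Big\}.
\]
Following a characteristic backwards until it meets $x=0$ or $t=0$, we get $F(x,t)\le B(t)$. The function $B$ is Lipschitz and nondecreasing, so it remains to show that $B'=0$ a.e.

Let $B$ and $F(0,\cdot)$ be differentiable at $t\in(0,T)$, with $B'(t)>0$. Then $B(t')<B(t)$ for all $t'<t$. Hence $F(0,t)=B(t)$, and since $F(0,\cdot)\le B$, also $\frac{\dd}{\dd t}F(0,t)=B'(t)>0$. If $p(t)<0$, the backward characteristic from $(0,t)$ enters $x>0$ and first meets $x=0$ or $t=0$ at a time $t'<t$. This gives $B(t)=F(0,t)\le B(t')$, which is false. So $p(t)\ge0$, and by assumption such $t$ form a null set.
\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{prop:bounds}
Let $u$ solve \eqref{SW}, \eqref{IBV} on $[0,T]$, with $w\ge0$ and with $u=0$ for $x\ge R$. Let $\|u_0\|_{H^2}\le\varrho$, $0\le g\le\Lambda$, and $\mu=3\varrho+\varrho^2$. There are a constant $K=K(\varrho,\Lambda)$ and an absolute continuous increasing function $\omega$, with $\omega(0)=0$, such that for $t\le T$ and $\xi\ge\mu+1$,
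\begin{align}
\|u(\cdot,t)\|_{H^1\cap W^{1,\infty}}&\le K,\label{b1}\\
\|u(\cdot,t)\|_{(H^1\cap W^{1,\infty})(\xi+2\mu,\infty)}&\le\omega\big(\|u_0\|_{H^2(\xi,\infty)}\big),\label{b2}\\
\|u_{xx}(\cdot,t)\|_{L^2}&\le C(\varrho)\big(1+\|w(\cdot,t)\|_{L^\infty}\big).\label{b3}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1: to the right of a characteristic.} Put $\varrho_\xi=\|u_0\|_{H^2(\xi,\infty)}$, and consider a time interval $[0,T']$ on which $X=X(\xi,t)\ge0$. Since $|\sqrt{w_0}-1|\le|u_0''|$, Proposition \ref{prop:lag} gives
\[
\mathcal E\le\varrho_\xi^2,\qquad \mathcal H\le\varrho_\xi^2,\qquad 2\int_0^{T'}U^2\,\dd t\le\varrho_\xi^2,\qquad \int_0^{T'}Q^2\,\dd t\le2\varrho_\xi^2 .
\]
For $x\ge X$, the interval $[x,x+1]$ contains a point where $|q|\le\varrho_\xi$. Also $|q_x|\le(\sqrt w-1)^2+2|\sqrt w-1|$. Therefore
\begin{equation}\label{qfar}
|q(x,t)|\le3\varrho_\xi+\varrho_\xi^2\le\mu,\qquad x\ge X.
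\end{equation}
Let $N$ be the supremum of $|u|$ over $x\ge X$, $t\le T'$. By Proposition \ref{prop:lag}(iii),
\[
2\|u\|^2_{L^2(X,\infty)}\le\mathcal K(\xi,t)+N\varrho_\xi^2\le\mathcal K(\xi,0)+2N\varrho_\xi^2\le(2+3N)\varrho_\xi^2 .
\]
Since $u(x)^2\le2\|u\|_{L^2(X,\infty)}\|q\|_{L^2(X,\infty)}$, we obtain $N^4\le(4+6N)\varrho_\xi^4$. Thus $N\le C(\varrho_\xi+\varrho_\xi^{4/3})$.

\textbf{Step 2: characteristics that never leave.} By \eqref{drift} and Step 1, $-\mu\le X(\xi,t)-\xi\le2\mu$ as long as $X\ge0$. Hence for $\xi\ge\mu+1$ the characteristic stays in $x\ge1$ on all of $[0,T]$, and Step 1 gives \eqref{b2}. In particular,
\[
X_*(t):=X(\mu+1,t)\le L:=3\mu+1 .
\]
The bound on $\mathcal H(\mu+1,t)$ now gives \eqref{b3}.

\textbf{Step 3: the layer $0\le x\le X_*$.} Since $q_x=1-w\le1$, \eqref{qfar} implies $q\ge-\mu-L$ in the layer. Integrating from $X_*$ to the left, we find that everywhere
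\[
u\le N_1:=C(\varrho+\varrho^{4/3})+L(\mu+L).
\]
Let $K_1=\max\{\mu,\sqrt{2N_1(2+\Lambda)}\}$ and $F=(q-K_1)^+$. Then $F(\cdot,0)=0$ by \eqref{qfar} with $\xi=t=0$, and $F_t+uF_x\le0$ by \eqref{q}. Almost everywhere on $\{p\ge0\}$ we have $h'\le N_1(1+\Lambda)-\frac12h^2$, by \eqref{BC} where $p>0$ and by \eqref{flux} where $p=0$. Hence $\frac{\dd}{\dd t}F(0,t)\le0$ there. Proposition \ref{prop:max} gives $q\le K_1$. So $q$, and with it $u$, is bounded on both sides in the layer, which proves \eqref{b1}.
\end{proof}

\section{The Initial-Boundary Value Problem}\label{sec:3}

\subsection{Uniqueness and stability}

\begin{proposition}\label{prop:uniq}
Let $u$ and $\tilde u$ solve \eqref{SW}, \eqref{IBV} on $[0,T]$ with data $(u_0,v_2)$ and $(\tilde u_0,\tilde v_2)$, where $v_2,\tilde v_2\in L^\infty(0,T)$. Assume that $u_0=\tilde u_0$ and $u_0''\le1$ on $[R,\infty)$ for some $R\ge0$. Then
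\begin{equation}\label{lip}
\sup_{t\le T}\|u(\cdot,t)-\tilde u(\cdot,t)\|_{W^{1,\infty}}\le C\big(\|u_0'-\tilde u_0'\|_{L^\infty}+\|v_2-\tilde v_2\|_{L^1(0,T)}\big),
\end{equation}
where $C$ depends on $R$, $T$ and the bounds on the solutions and the boundary data.
\end{proposition}

\begin{proof}
\textbf{Step 1: far from the boundary.} Fix $\xi_*>R+T\max\{\sup|u|,\sup|\tilde u|\}$. For $\xi\ge\xi_*$ let $\sigma=s-\tilde s$ and $\Delta=Q-\tilde Q$. By \eqref{lag},
\[
\sigma_t=\Delta,\qquad \Delta_\xi=c\,\sigma,\qquad
c=\int_0^1\big(\eul^{s_\theta}+w_0\eul^{-s_\theta}\big)\dd\theta,\quad s_\theta=\theta s+(1-\theta)\tilde s .
\]
Since $w_0\ge0$, the function $c$ is bounded above and below by positive constants, and $|c_t|\le Cc$. Also $\Delta$ and $\sigma$ are bounded in $L^2(\xi_*,\infty)$. Integrating the identity $(c\sigma^2)_t=c_t\sigma^2+(\Delta^2)_\xi$, we get
\[
\frac{\dd}{\dd t}\int_{\xi_*}^\infty c\sigma^2\,\dd\xi\le C\int_{\xi_*}^\infty c\sigma^2\,\dd\xi-\Delta(\xi_*,t)^2 .
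\]
Hence $\sigma=0$ and $Q=\tilde Q$. The first equation in \eqref{lag} gives $U=\tilde U$, and so $X=\tilde X$. Therefore $u=\tilde u$ for $x\ge2\xi_*$.

\textbf{Step 2: near the boundary.} Let $D(t)=\sup_x|q-\tilde q|$. By Step 1, $|u-\tilde u|\le2\xi_*D$. From \eqref{q},
\[
(\partial_t+u\partial_x)(q-\tilde q)=(u-\tilde u)(2-\tilde q_x)-\tfrac12(q+\tilde q)(q-\tilde q),
\]
and the right-hand side is at most $CD$ in absolute value. By \eqref{switch}, $|h'-\tilde h'|\le C(D+|g-\tilde g|)$ a.e.\ on $\{p\ge0\}$. Proposition \ref{prop:max}, applied to $F=\pm(q-\tilde q)$, yields
\[
D(t)\le D(0)+C\int_0^t(D+|g-\tilde g|)\,\dd t'.
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{Global well-posedness}

\begin{theorem}\label{thm:main}
Let $u_0\in\cX$ and $v_2\in L^\infty_{\mathrm{loc}}[0,\infty)$ satisfy $u_0''\le1$ and $v_2\le1$. Then for every $T>0$, problem \eqref{SW}, \eqref{IBV} has exactly one solution on $[0,T]$. It has the following properties.
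\begin{enumerate}[(i)]
\item For $t\le T$,
\[
\|u(\cdot,t)\|_{H^1\cap W^{1,\infty}}\le K,\qquad 0\le w(x,t)\le\Lambda_0\,\eul^{2Kt}.
\]
Here $K$ depends only on $\|u_0\|_{H^2}$ and $\|v_2\|_{L^\infty(0,T)}$, and $\Lambda_0=\max\{1,\|w_0\|_{L^\infty},\|g\|_{L^\infty(0,T)}\}$.
\item Let $(u_0^n,v_2^n)$ be data of the same kind. If $u_0^n\to u_0$ in $H^2$, boundedly in $W^{2,\infty}$, and $v_2^n\to v_2$ weakly-$*$ in $L^\infty(0,T)$, then $u^n\to u$ in $C([0,T];H^1\cap W^{1,\infty})$.
\item The Lipschitz estimate \eqref{lip} holds for any two sets of data whose initial values agree for large $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness and (iii) are contained in Proposition \ref{prop:uniq}.

\textbf{Step 1: local existence for compact support.} Let $u_0=0$ for $x\ge R$. Put $T_0=\min\{T,(8R\Lambda_0)^{-1}\}$ and $t_j=jT_0/n$. We construct $w^n\ge0$, equal to $1$ for $x\ge R$, starting from $w^n(\cdot,0)=w_0$. It defines
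\[
q^n=\int_x^R(w^n-1)\,\dd x',\qquad u^n=-\int_x^Rq^n\,\dd x'.
\]
On $[t_j,t_{j+1})$ we freeze the velocity, $\bar u(x,t)=u^n(x,t_j)$, and solve
\[
w^n_t+\bar uw^n_x=-2\bar u_xw^n
\]
along characteristics. If $\bar u(0,t_j)>0$, we impose $w^n(0,t)=g(t)$. Otherwise no backward characteristic from $x>0$ reaches the boundary, and we impose nothing. The explicit solution satisfies
\begin{equation}\label{wn}
0\le w^n(x,t)\le\Lambda_0\exp\Big(2\int_0^t\|\bar u_x\|_{L^\infty}\dd t'\Big).
\end{equation}
If $w^n(\cdot,t_j)\le2\Lambda_0$, then $|\bar u_x|\le2R\Lambda_0$ on the next step. By induction, $w^n\le\eul^{1/2}\Lambda_0<2\Lambda_0$ on $[0,T_0]$. Integrating the equation in $x$, we get
\begin{equation}\label{qn}
q^n_t=\bar uw^n-\int_x^R\bar u_xw^n\,\dd x' .
\end{equation}
On the inflow steps this also holds at $x=0$, with $g$ in place of $w^n$ in the first term.

Thus the $q^n$ are uniformly Lipschitz in $(x,t)$. Along a subsequence, $u^n$ and $\bar u$ tend to some $u$, and $q^n$ and $\bar u_x$ tend to $q=u_x$, all uniformly. Also $w^n(\cdot,t)\to w(\cdot,t)$ weakly-$*$ for each $t$. Since $\int_x^Rqw\,\dd x'=\frac12q^2-u$, the limit of \eqref{qn} is \eqref{q}. For large $n$, a given compact subset of $\{p>0\}$ meets only inflow steps, so the limit of \eqref{qn} at $x=0$ is \eqref{BC}. The bound \eqref{wn} persists, with $q$ in place of $\bar u_x$.

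\textbf{Step 2: continuation.} By \eqref{b1} and \eqref{wn}, the solution satisfies $0\le w\le\Lambda_0\eul^{2Kt}$. It still vanishes for $x\ge R$. So Step 1 can be repeated with time steps bounded below, the bounds \eqref{wn} on successive intervals combine, and we reach $T$. The resulting solution satisfies (i) and \eqref{b1}--\eqref{b3}.

\textbf{Step 3: compactness.} Let $u^n$ be solutions whose data converge as in (ii), and which satisfy (i) and \eqref{b1}--\eqref{b3} with common constants. By \eqref{q}, the $q^n$ are uniformly Lipschitz, so a subsequence converges locally uniformly. By \eqref{b2}, the $H^1\cap W^{1,\infty}$ norms of $u^n(\cdot,t)$ on $(A,\infty)$ tend to $0$ as $A\to\infty$, uniformly in $n$ and $t$. Writing $u^n(x,t)=u^n(A,t)-\int_x^Aq^n\,\dd x'$, we see that the subsequence converges in $C([0,T];H^1\cap W^{1,\infty})$.

The limit inherits all the bounds and satisfies \eqref{q}. On a compact subset of $\{p>0\}$ we have $p^n>0$ for large $n$, so \eqref{BC} also passes to the limit.

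\textbf{Step 4: general data.} Take a smooth $\chi$ with compact support, $0\le\chi\le1$, and $\chi=1$ near $0$. Then $(\chi(x/n)u_0)''\le1+C/n$. The functions
\[
u_0^n=(1+C/n)^{-1}\chi(x/n)u_0
\]
have compact support, satisfy $(u_0^n)''\le1$, and converge to $u_0$ as in (ii). Moreover $\limsup\|w_0^n\|_{L^\infty}\le\Lambda_0$. Steps 2 and 3 give a solution that satisfies (i) and \eqref{b1}--\eqref{b3}, for any $\varrho>\|u_0\|_{H^2}$. Hence Step 3 applies to every sequence as in (ii), and by uniqueness the whole sequence converges.
\end{proof}

\begin{remark}
When outflow turns into inflow, the datum $v_2$ need not match the value of $u_{xx}$ that has just arrived at the boundary. This is why we work in a class that allows $u_{xx}$ to jump. Note also that the uniform bound in (i) cannot be improved to decay: $u=\frac12\big((c-x)^+\big)^2$, $c>0$, is a stationary solution with $v_2=1$.
\end{remark}

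\subsection{The condition $u_0''\le1$}

\begin{proposition}\label{prop:sharp}
Let $\varphi\in C_c^\infty(0,\infty)$ with $\max\varphi''>1$. There is $T_*$ such that, for all large $x_0$, no solution on $[0,T_*]$ has the initial value $u_0=\varphi(\cdot-x_0)$, whatever its boundary values are.
\end{proposition}

\begin{proof}
Let $[\xi_1,\xi_2]$ be the translate by $x_0$ of a fixed interval on which $\varphi''>1$. All constants below are independent of $x_0$. By Proposition \ref{prop:lag}(i), $|X(\xi_i,t)-\xi_i|\le C\sqrt t$. So on any given time interval these characteristics stay in $x>0$ if $x_0$ is large.

By \eqref{lag}, $Q_\xi\ge2\sqrt{-w_0}$ on $[\xi_1,\xi_2]$, and hence $Q(\xi_2,t)-Q(\xi_1,t)\ge c>0$. The functions $F_i(t)=\int_0^tQ(\xi_i,t')^2\,\dd t'$ therefore satisfy $F_1+F_2\ge c^2t/2$. By \eqref{drift},
\[
-Q(\xi_i,t)\ge\tfrac12F_i(t)-C_1(1+\sqrt t).
\]
Choose $t_1$ with $c^2t_1/4>16+4C_1(1+\sqrt{t_1+1})$. For one value of $i$ we have $F_i(t_1)>16$ and $F_i'\ge F_i^2/16$ on $[t_1,t_1+1]$. Then $F_i$ blows up before $T_*=t_1+1$, which is impossible for a solution.
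\end{proof}

\section{Compatibility of initial and boundary values}\label{sec:4}

In this section $u_0\in\cX$, $u_0''\le1$ and $(1+x)u_0''\in L^2$. We write $\lambda=k^2$ and
\[
G_0=\frac12\begin{pmatrix}1&-\frac1{\ii k}\\1&\frac1{\ii k}\end{pmatrix},\qquad
\Gamma(q)=\begin{pmatrix}1&0\\-\lambda q&1\end{pmatrix}.
\]
Note that $G_0\Gamma(q)G_0^{-1}=I+O(k)$ as $k\to0$.

\subsection{The Lax pair for bounded $w$}

Let $u$ be a solution with the initial value $u_0$. By Corollary \ref{cor:weight}, $w(\cdot,t)-1\in L^1$. So for $k\in\overline{\mathbb C^+}\setminus\{0\}$, the first equation in \eqref{Lax} has a unique Jost solution $f(x,t,k)$ with $\eul^{-\ii kx}(f,f_x)\to(1,\ii k)$ as $x\to\infty$. Put $\bff(t,k)=(f,f_x)^T(0,t,k)$. The Volterra equation for $f$ has a kernel of size $O(|k||w-1|)$, whence
\begin{equation}\label{jost}
G_0\bff(t,k)=e_2+O(k),\qquad k\to0,\quad k\in\overline{\mathbb C^+}.
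\end{equation}
In the notation of \cite{KST}, $G_0\bff(0,k)=(\tilde b,\tilde a)^T$.

For $\Psi=\Gamma(q)(\psi,\psi_x)^T$, the Lax pair becomes $\Psi_x=\sU\Psi$, $\Psi_t=\sV\Psi$, where
\begin{equation}\label{UV}
\sU=\begin{pmatrix}\lambda q&1\\-\lambda-\lambda^2q^2&-\lambda q\end{pmatrix},\qquad
\sV=\sV(u,q)=\begin{pmatrix}-\lambda uq&-\frac1{2\lambda}-u\\[1mm] \frac12-\lambda u+\lambda^2uq^2&\lambda uq\end{pmatrix}.
\end{equation}
These matrices do not contain $w$.

\begin{proposition}\label{prop:evol}
The vector $\eul^{-\ii t/(2k)}\Gamma(h(t))\bff(t,k)$ solves $\Psi_t=\sV(p,h)\Psi$.
\end{proposition}

\begin{proof}
A direct computation gives, almost everywhere,
\[
\sU_t-\sV_x+[\sU,\sV]=\big(q_t+uq_x+\tfrac12q^2-2u\big)\begin{pmatrix}\lambda&0\\-2\lambda^2q&-\lambda\end{pmatrix}=0 .
\]
For each $x$, solve $\Psi_t=\sV\Psi$ with $\Psi(x,0)=\Gamma(q)(f,f_x)^T(x,0,k)$. Then $\Psi$ is locally Lipschitz in $x$. The vector $\Psi_x-\sU\Psi$ solves the same linear equation in $t$ with zero initial value, so it vanishes. Since $u$ and $q$ tend to $0$ boundedly as $x\to\infty$,
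\[
\eul^{-\ii kx}\Psi(x,t)\to\eul^{t\sV(0,0)}(1,\ii k)^T=\eul^{-\ii t/(2k)}(1,\ii k)^T .
\]
Hence $\Psi=\eul^{-\ii t/(2k)}\Gamma(q)(f,f_x)^T$ for all $t$. Now set $x=0$.
\end{proof}

\subsection{The global relation}

Let $v_0\in C[0,T]$, $v_1\in W^{1,\infty}(0,T)$ and $v_2\in L^\infty(0,T)$ be real functions, not assumed to be traces of a solution, such that
\begin{equation}\label{inner}
v_1'+\tfrac12v_1^2=v_0(2-v_2),\qquad v_1(0)=u_0'(0).
\end{equation}
Let $\Xi(t,k)$ be the fundamental matrix, with $\Xi(0,k)=I$, of the $t$-equation for $(\psi,\psi_x)^T$:
\[
\Xi_t=\begin{pmatrix}\frac12v_1&-\frac1{2\lambda}-v_0\\[1mm] \frac12+\lambda v_0(1-v_2)&-\frac12v_1\end{pmatrix}\Xi .
\]
By \eqref{inner},
\begin{equation}\label{XiZ}
\Xi(t)=\Gamma(v_1(t))^{-1}Z(t)\,\Gamma(v_1(0)),\qquad\text{where } Z_t=\sV(v_0,v_1)Z,\quad Z(0)=I.
\end{equation}
The boundary spectral functions $\tilde A,\tilde B$ of \cite{KST} are given by the first row $(\tilde A,-\tilde B)$ of the matrix $\eul^{-\frac{\ii T}{2k}\sigma_3}G_0\Xi(T)G_0^{-1}$. Thus the expression that enters the global relation is
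\[
\cG(k):=(\tilde A\tilde b-\tilde B\tilde a)\,\eul^{\ii T/k}=\eul^{\ii T/(2k)}\big[G_0\Xi(T,k)\bff(0,k)\big]_1 .
\]

\begin{theorem}\label{thm:GR}
Let $u_0$ and $v_0,v_1,v_2$ be as above, with $v_0\ge0$ and $v_2\le1$. The following are equivalent.
\begin{enumerate}[(a)]
\item There is a solution on $[0,T]$ with $u(\cdot,0)=u_0$, $u(0,t)=v_0(t)$, $u_x(0,t)=v_1(t)$, and $u_{xx}(0,t)=v_2(t)$ where $v_0(t)>0$.
\item The global relation holds: $\cG(k)=O(k)$ as $k\to0$ in $\overline{\mathbb C^+}$.
\item $\cG(\ii\kappa)$ is bounded as $\kappa\downarrow0$.
\end{enumerate}
In this case the solution is unique, and it is the one given by Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Assume (a). Proposition \ref{prop:evol} and \eqref{XiZ} give
\begin{equation}\label{evol}
\eul^{\ii t/(2k)}\,\Xi(t,k)\bff(0,k)=\bff(t,k),
\end{equation}
so (b) follows from \eqref{jost}. Clearly (b) implies (c).

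Assume (c). Let $u$ be the solution of Theorem \ref{thm:main} with the data $u_0,v_2$, and let $p,h$ be its traces. We have to prove that $p=v_0$ and $h=v_1$; the sign of $p$ is not yet known. Let $\hat Z_t=\hat\sV\hat Z$, $\hat Z(0)=I$, where $\hat\sV=\sV(p,h)$. Put
\[
Y=G_0ZG_0^{-1},\qquad \hat Y=G_0\hat ZG_0^{-1},\qquad W=Z\hat Z^{-1}.
\]
All these matrices have determinant $1$. By \eqref{UV}, both $Y$ and $\hat Y$ solve equations of the form $Y_t=\big(\frac{\ii}{2k}\sigma_3+O(k)\big)Y$. Therefore
\begin{equation}\label{Ybound}
\|Y(t,k)\|+\|\hat Y(t,k)\|\le C\exp\big(\tfrac t2|\Im k^{-1}|\big),\qquad 0<|k|\le1 .
\end{equation}

\textbf{Step 1: a common decaying solution.} Let $k=\ii\kappa$ and $z=G_0\Gamma(u_0'(0))\bff(0,k)=e_2+O(\kappa)$. The vector $\zeta(t)=\eul^{t/(2\kappa)}Y(t)z$ satisfies
\[
\zeta_t=\diag(\kappa^{-1},0)\zeta+O(\kappa)\zeta,\qquad \zeta_1(T)=\cG(\ii\kappa)+O(\kappa)|\zeta(T)| .
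\]
Integrate the first component backwards from $T$ and the second forwards from $0$. By (c), this gives $\sup_t|\zeta|\le C+C\kappa\sup_t|\zeta|$. Hence
\[
Y(t)z=O(\eul^{-t/(2\kappa)}),\qquad \kappa\downarrow0,\quad 0\le t\le T.
\]
The same estimate holds for $\hat Y(t)z$, by Proposition \ref{prop:evol} and \eqref{jost}.

\textbf{Step 2: $W$ is entire in $\lambda$.} Fix $t$, and let $\Omega=Y\hat Y^{-1}=G_0WG_0^{-1}$. On the ray $k=\ii\kappa$, write $\Omega=(YE)(\hat YE)^{-1}$ with $E=(e_1,z)$, so that $\det E\to1$. The first columns of $YE$ and $\hat YE$ are $O(\eul^{t/(2\kappa)})$, and their second columns are $O(\eul^{-t/(2\kappa)})$. Computing the inverse by the adjugate, we see that $\Omega$ is bounded as $\kappa\downarrow0$.

Since $W$ is even in $k$, we have $\Omega(-k)=\sigma_1\Omega(k)\sigma_1$, so $\Omega$ is bounded on the opposite ray too. By \eqref{Ybound}, it is bounded on the real axis near $0$, and $\|\Omega\|\le C\eul^{t/|k|}$. The Phragm\'en--Lindel\"of principle, applied in the variable $1/k$ in each quadrant, shows that $\Omega$ is bounded near $k=0$. Thus $W=O(|\lambda|^{-1/2})$. As $W$ is analytic in $\lambda\ne0$, the singularity at $\lambda=0$ is removable.

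\textbf{Step 3: a formula for $v_0-p$.} Write
\[
W=\sum_{n\ge0}\lambda^n\begin{pmatrix}\alpha_n&\beta_n\\\gamma_n&\delta_n\end{pmatrix}.
\]
By Cauchy's formula on $|\lambda|=1$, the coefficients are $C^1$ in $t$. We compare powers of $\lambda$ in $W_t=\sV W-W\hat\sV$, where $\sV=\sV(v_0,v_1)$. The terms of order $\lambda^{-1}$ give $\gamma_0=0$ and $\alpha_0=\delta_0$. Since $\det W=1$ and $W|_{t=0}=I$, it follows that $\alpha_0=\delta_0=1$. The $(1,1)$ and $(1,2)$ entries at order $\lambda^0$, and the $(2,1)$ entry at order $\lambda^1$, now give
\[
\beta_0+\gamma_1=0,\qquad \beta_0'=\tfrac12(\alpha_1-\delta_1)-(v_0-p),\qquad \gamma_1'=\tfrac12(\alpha_1-\delta_1)-(v_0-p).
\]
Hence
\begin{equation}\label{key}
v_0-p=\tfrac12(\alpha_1-\delta_1).
\end{equation}

\textbf{Step 4: conclusion.} Let $D(t)=\max_{|\lambda|=1}\|W-I\|+|v_1-h|$, so that $D(0)=0$. By \eqref{key} and Cauchy's estimate, $|v_0-p|\le CD$. Hence $\|\sV-\hat\sV\|\le CD$ on $|\lambda|=1$, where
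\[
(W-I)_t=\sV(W-I)-(W-I)\hat\sV+(\sV-\hat\sV).
\]
Because $v_0\ge0$, \eqref{switch} applies to the triples $(v_0,v_1,g)$ and $(p,h,g)$ on all of $[0,T]$, and gives $|v_1'-h'|\le CD$. Altogether, $D(t)\le C\int_0^tD\,\dd t'$. So $D=0$, $h=v_1$ and $p=v_0$.
\end{proof}

\begin{remark}
The regularity, internal compatibility and sign conditions (1)--(3) of \cite[Theorem 7.13]{KST} imply the hypotheses of Theorem \ref{thm:GR}; here $u_0\in H^2$ follows from Hardy's inequality. Their condition (4) is (b). Their condition (5), on the RH problem, has not been used. Theorems \ref{thm:main} and \ref{thm:GR} also describe all admissible inflow data. The function $v_2\le1$ is free, and as long as the resulting trace $u(0,t)$ stays nonnegative, exactly one pair $(v_0,v_1)$ with $v_0\ge0$ satisfies \eqref{inner} and the global relation.
\end{remark}

\section{The Riemann--Hilbert problems}\label{sec:5}

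From now on $u_0\in\cX$, $u_0''\in H^{2,1}$ and $w_0>0$. We call $v_0,v_1,v_2\in H^2(0,T)$ \emph{strict inflow data} if $v_0>0$ and $v_2<1$ on $[0,T]$, $v_j(0)=\partial_x^ju_0(0)$ for $j=0,1,2$, and both \eqref{inner} and condition (c) of Theorem \ref{thm:GR} hold.

\subsection{Formulation and solvability}

We first write the two RH problems of \cite[Section 7]{KST} in a common form. Let $\nu=\int_0^\infty(\sqrt{w_0}-1)\,\dd x$, $g(0)=w_0(0)$, and
\[
G(t)=G_0\diag\big(g(t)^{1/4},g(t)^{-1/4}\big),\qquad
\bj=\begin{pmatrix}b\\a\end{pmatrix}=\eul^{\ii k\nu}G(0)\bff(0,k),\qquad
\theta(y,t)=\ii ky-\frac{\ii t}{2k}.
\]
For strict inflow data, let $\eta(t)=-\int_0^tv_0\sqrt g\,\dd t'$, $\vartheta(t)=\theta(\eta(t),t)$, and
\[
\Pi(t)=G(t)\Xi(t)G(0)^{-1},\qquad \ell_\tau=\eul^{-\vartheta(\tau)}\Pi(\tau)^{-1}e_1,\qquad d_\tau=\det(\ell_\tau,\bj).
\]
Then $\ell_0=e_1$ and $d_0=a$; these need no boundary data. In the notation of \cite{KST}, $\ell_T=(A^*,B^*)^T$ and $d_T=d=aA^*-bB^*$.

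We use two standard facts from the direct problem \cite[Sections 2 and 3]{KST}. For real $k\ne0$,
\begin{equation}\label{unit}
|a|^2-|b|^2=|(\ell_\tau)_1|^2-|(\ell_\tau)_2|^2=1 .
\end{equation}
For $0\le t\le\tau\le T$ and $k\to\infty$ in $\overline{\mathbb C^+}$,
\begin{equation}\label{large}
\bj=e_2+O(1/k),\qquad \eul^{\vartheta(t)}\Pi(t)\ell_\tau=e_1+O(1/k).
\end{equation}
Both estimates come from one integration by parts in the Volterra equations. For the second one, this is possible because $\eta'<0$ on $[0,T]$.

Given a vector function $\ell(k)$, put
\[
\cN[\ell]=\Big(\frac{\ell}{\det(\ell,\bj)},\ \bj\Big)\ \text{ in }\mathbb C^+,\qquad
\cN[\ell]=\sigma_1\cN[\ell]^*\sigma_1\ \text{ in }\mathbb C^- .
\]
Fix $\epsilon\in(0,1]$. For $|k|<\epsilon$ take $\ell=\ell^{\mathrm{in}}:=G(0)G_0^{-1}e_1$, which is a constant vector. For $|k|>\epsilon$ take $\ell=\ell_0$ in the \emph{outflow problem} and $\ell=\ell_T$ in the \emph{inflow problem}. The RH problem is to find $\hat M(y,t,k)$, analytic off $\Sigma=\mathbb R\cup\{|k|=\epsilon\}$ and normalized to $I$ at infinity, such that
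\begin{equation}\label{RH}
\hat M_-=\hat M_+\,\eul^{-\theta\sigma_3}\,\cN[\ell]_+^{-1}\cN[\ell]_-\,\eul^{\theta\sigma_3}\quad\text{on }\Sigma .
\end{equation}
Multiplying out gives the jump matrices of \cite{KST}. The residue conditions imposed there at the zeros of $a$ or $d$ will turn out to be void. We understand \eqref{RH} in the usual $L^2$ sense: $\hat M-I$ is the Cauchy integral of an $L^2(\Sigma)$ function. This class is preserved under multiplication by a bounded sectionally analytic matrix that is $I+O(1/k)$ at infinity; see \cite{L18}.

\begin{theorem}\label{thm:RH}
\begin{enumerate}[(i)]
\item The functions $a$ and $\tilde a$ have no zeros in $\overline{\mathbb C^+}$. The outflow problem has a unique solution for all $y\in\mathbb R$ and $t\ge0$.
\item For strict inflow data, $d$ has no zeros in $\overline{\mathbb C^+}$. The inflow problem has a unique solution for all $0\le t\le T$ and $y\ge\eta(t)$.
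\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1: no zeros.} Let $f$ be the Jost solution for a weight $w\ge0$, and let $c>0$. We claim that $cf+f_x/(\ii k)\ne0$ at $x=0$. Otherwise $f_x(0)=-\ii kcf(0)$. For real $k\ne0$ this contradicts the Wronskian relation $\Im(\bar ff_x)=k$. For $\Im k>0$, multiply $f_{xx}=-k^2wf$ by $\bar k\bar f$, integrate, and take imaginary parts. The result is
\[
-\Im k\int_0^\infty\big(|f_x|^2+|k|^2w|f|^2\big)\dd x=c|k|^2|f(0)|^2,
\]
which is impossible.

This applies to $\tilde a$, and hence to $\det(\ell^{\mathrm{in}},\bj)=\eul^{\ii k\nu}\tilde a$, and to $d_0=a$. For strict inflow data, Theorem \ref{thm:GR} provides a solution with these traces. For every vector $v$,
\begin{equation}\label{det}
\det(\ell_\tau,v)=\eul^{-\vartheta(\tau)}[\Pi(\tau)v]_2 .
\end{equation}
Together with \eqref{evol}, this gives
\[
d_\tau=\tfrac12\eul^{\ii k(\nu-\eta(\tau))}g(\tau)^{-1/4}\Big(\sqrt{g(\tau)}\,f+\frac{f_x}{\ii k}\Big)(0,\tau,k).
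\]
So $d_\tau$ has no zeros for $k\ne0$. By \eqref{jost} it has a nonzero limit at $k=0$, as does $\tilde a$, and by \eqref{large} it tends to $1$ at infinity. Hence $d_\tau$ and $1/d_\tau$ are bounded in $\overline{\mathbb C^+}$.

\textbf{Step 2: a problem on the line.} Use $\ell=\ell_\tau$ in the whole half-plane. Then \eqref{RH} becomes a problem on $\mathbb R$. By \eqref{unit}, its jump matrix is
\[
\begin{pmatrix}1&-\bar\rho\\\rho&1-|\rho|^2\end{pmatrix}
=\begin{pmatrix}1&0\\\rho&1\end{pmatrix}\begin{pmatrix}1&-\bar\rho\\0&1\end{pmatrix},\qquad
\rho=\frac{(\ell_\tau)_1\bar b-(\ell_\tau)_2\bar a}{d_\tau}\,\eul^{2\theta},
\]
and $1-|\rho|^2=|d_\tau|^{-2}$. Thus $\|\rho\|_{L^\infty}<1$ by Step 1, and $\rho\in L^2$ by \eqref{large}.

Let $P_\pm$ be the orthogonal projections of $L^2(\mathbb R)$ onto the Hardy spaces of $\mathbb C^\pm$. As in \cite{BC}, the problem is equivalent to the system
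\[
\phi_1=e_1+P_-(\rho\phi_2),\qquad \phi_2=e_2+P_+(\bar\rho\phi_1),
\]
with $M_+=(\phi_1-\rho\phi_2,\phi_2)$ and $M_-=(\phi_1,\phi_2-\bar\rho\phi_1)$. The operator in this system has norm at most $\|\rho\|_{L^\infty}<1$. So there is a unique solution $M^\tau$, for all real $y$ and $t$.

\textbf{Step 3: restoring the circle.} Set
\[
\hat M=M^\tau\,\eul^{-\theta\sigma_3}\cN[\ell_\tau]^{-1}\cN[\ell]\,\eul^{\theta\sigma_3}.
\]
This turns the jump of Step 2 into \eqref{RH}. In $\mathbb C^+$ the factor multiplying $M^\tau$ is
\[
\begin{pmatrix}1&0\\\Theta&1\end{pmatrix},\qquad \Theta=\frac{\det(\ell_\tau,\ell)\,\eul^{2\theta}}{d_\tau\det(\ell,\bj)},
\]
and in $\mathbb C^-$ it is determined by symmetry. If $\Theta$ is bounded and is $O(1/k)$ at infinity, we obtain a bijection between the solutions of the two problems. By Step 1, the denominator of $\Theta$ is bounded away from zero.

For (i), take $\tau=0$. Then $\Theta=0$ for $|k|>\epsilon$. In the upper half-disk, $\eul^{2\theta}$ is bounded because $t\ge0$.

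For (ii), take $\tau=t$. By \eqref{det},
\[
\det(\ell_t,\ell)\,\eul^{2\theta}=\eul^{2\ii k(y-\eta(t))}\big[\eul^{\vartheta(t)}\Pi(t)\ell\big]_2 .
\]
The first factor is bounded since $y\ge\eta(t)$. For $|k|>\epsilon$ the second factor is $O(1/k)$ by \eqref{large}. In the upper half-disk it is bounded, because $|\eul^{\vartheta(t)}|\le C\exp(-\frac t2|\Im k^{-1}|)$, while $\|\Pi(t)\|\le C\exp(\frac t2|\Im k^{-1}|)$ by \eqref{XiZ} and \eqref{Ybound}.
\end{proof}

\subsection{Regularity and representation}

\begin{proposition}\label{prop:reg}
Let $u$ be the solution of Theorem \ref{thm:main}.
\begin{enumerate}[(i)]
\item If $u(0,t)\le0$ on $[0,T]$, then $u_{xx}(\cdot,t)\in H^{2,1}$ for all $t\le T$.
\item For strict inflow data and $0<t\le T$, we have $u_{xx}(\cdot,t)\in H^{2,1}$ if and only if
\begin{equation}\label{corner}
v_2'(0)+v_0(0)u_0'''(0)=2v_1(0)\big(1-v_2(0)\big).
\end{equation}
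\end{enumerate}
\end{proposition}

\begin{proof}
Consider first the characteristics that start at $t=0$. By \eqref{lag},
\[
s_\xi=\int_0^t(\eul^{s}-w_0\eul^{-s})\,\dd t',\qquad w(X,t)=w_0\eul^{-2s},\qquad \partial_x=\eul^{-s}\partial_\xi .
\]
The integrand equals $Ju_{xx}(X,t')$. So $s_\xi$ is bounded, and $(1+\xi)^2s_\xi\in L^2$ by Corollary \ref{cor:weight}. Differentiating the first formula gives $(1+\xi)^2s_{\xi\xi}\in L^2$. Hence $w-1\in H^{2,1}$ on the interval filled by these characteristics. If $p\le0$, then $X_t\le CX$ along characteristics, so none of them can pass from the boundary into $x>0$. This proves (i).

In case (ii), label the remaining characteristics by their entry time $\tau$, so that $X(\tau,\tau)=0$, and let $s=\int_\tau^tQ\,\dd t'$. Then $X_\tau=-v_0(\tau)\eul^s$. As in Proposition \ref{prop:lag}, the quantity $\eul^sQ_\tau+v_0(\tau)\eul^{2s}$ does not depend on $t$. By \eqref{inner}, its value at $t=\tau$ is $v_0(\tau)g(\tau)$. Therefore
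\[
w(X,t)=g(\tau)\eul^{-2s},\qquad s_\tau=-v_1(\tau)-v_0(\tau)\int_\tau^t\big(\eul^s-g(\tau)\eul^{-s}\big)\dd t' .
\]
Since $v_0>0$ and $v_j\in H^2$, it follows that $w(\cdot,t)$ is $H^2$ to the left of the characteristic issued from the corner.

Across that characteristic $w$ is continuous, because $g(0)=w_0(0)$. On it, $s_\tau=-v_1(0)-v_0(0)s_\xi$. The right and left limits of $w_x$ are therefore
\[
\eul^{-3s}\big(w_0'(0)-2g(0)s_\xi\big)\qquad\text{and}\qquad
\eul^{-3s}\Big(-\frac{g'(0)+2g(0)v_1(0)}{v_0(0)}-2g(0)s_\xi\Big).
\]
They agree if and only if \eqref{corner} holds.
\end{proof}

The representation theorems \cite[Theorems 7.5 and 7.12]{KST} apply to a solution with $u(\cdot,t)\in H^4$, $u_{xx}(\cdot,t)\in H^{2,1}$ and $w_0>0$, for which either $u(0,t)\le0$ throughout, or $u(0,t)\ge0$ and $u_{xx}(0,t)<1$ throughout. They recover such a solution from the behavior of $\hat M$ at $k=0$. In particular,
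\begin{equation}\label{rep}
\begin{gathered}
w(x(y,t),t)=(\hat M_{11}+\hat M_{12})^4(y,t,0),\\
x(y,t)=\int_{\eta(t)}^y\frac{\dd y'}{(\hat M_{11}+\hat M_{12})^2(y',t,0)},
\end{gathered}
\end{equation}
where $\eta(t)=-\int_0^t(u\sqrt w)(0,t')\,\dd t'$. Combining this with our results, we obtain the conclusion of \cite[Theorem 7.13]{KST} for strict inflow, with no hypothesis on the RH problem.

\begin{corollary}
For strict inflow data satisfying \eqref{corner}, there is a unique solution on $[0,T]$ with the initial value $u_0$ and the traces $v_0,v_1,v_2$. It satisfies $u(\cdot,t)\in H^4$ and $u_{xx}(\cdot,t)\in H^{2,1}$, and it is given by \eqref{rep} in terms of the pole-free inflow problem. Similarly, on any interval $[0,T]$ on which the solution of Theorem \ref{thm:main} has $u(0,t)\le0$, it has this regularity and is given by \eqref{rep} in terms of the pole-free outflow problem.
\end{corollary}

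\section{Concluding Remarks}

The SW equation on the half-line needs exactly one boundary datum, and only at inflow times. With this datum the problem is globally well posed, however often the boundary changes its character. The reason is that the solution to the right of a characteristic does not feel the boundary, while the inequality $u_{xx}\le1$ keeps the inflow velocity bounded.

The spectral results are less general than Theorem \ref{thm:main}. Theorem \ref{thm:GR} requires $v_0\ge0$. For the inflow RH problem we require $v_0>0$, since the estimate \eqref{large} relies on it. We have not obtained a spectral characterization of sign-changing traces, nor an RH representation of solutions whose second derivative jumps. We also leave open the long-time behavior, and the case in which $1-u_0''$ is only a nonnegative measure.

\end{document}
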